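\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof that evolutionary dynamics may eliminate all strategies used in correlated equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viossat (2008a) proved that, in an open set of $4\times4$ games, the only strategy used in correlated equilibrium may die out under monotonic, weakly sign-preserving, best-response and Brown-von Neumann-Nash dynamics. For the replicator and best-response dynamics, this remains true when agents may play mixed strategies. We give a short, self-contained proof of these results, in their original generality. It dispenses with the openness theorem for games with a unique correlated equilibrium, with the stability theory of heteroclinic cycles and with return maps.
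\end{abstract}

\section{Introduction}

Several adaptive procedures lead the time-average of play to the set of correlated equilibria (Hart, 2005). Evolutionary dynamics need not do so. Viossat (2007) added a fourth strategy to a Rock-Paper-Scissors game in such a way that this strategy is the only one used in correlated equilibrium, and yet may vanish under the replicator dynamics. Viossat (2008a) extended this to an open set of games, to most of the standard dynamics, and to populations containing mixed strategists.

The proof of this extension, the only one we know, draws on several other works. Uniqueness of the equilibrium rests on the theorem that games with a unique correlated equilibrium form an open set (Viossat, 2008b). Monotonic and weakly sign-preserving dynamics require two applications of Hofbauer's (1994) criterion for heteroclinic cycles, and a study of the faces of the simplex. For the best-response dynamics, a return map computed in (Viossat, 2006) shows that switching times do not accumulate; Viossat (2014) later relies on the same computation. Mixed strategists are treated in an appendix, by two successive perturbations of an estimate from (Viossat, 2007).

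This article keeps the same games and replaces these four arguments. Uniqueness follows from one weighted sum of incentive constraints, whose signs survive perturbation. The single function $x_1x_2x_3+x_4$ handles monotonic dynamics, weakly sign-preserving dynamics, and the replicator dynamics with mixed strategists. For the best-response dynamics, the payoff gap $h$ between a best response and strategy $4$ satisfies $\dot h\geq-h$, so it never closes. For the Brown-von Neumann-Nash dynamics we keep the original plan, in a shorter form which includes the computations previously quoted. The only results we use without proof are the standard ones on existence of solutions and, for $C^1$ equations, on uniqueness and continuous dependence on initial conditions.

Section \ref{sec:games} presents the games and the theorem, and determines the correlated equilibria. The three families of dynamics are studied in sections \ref{sec:mon} to \ref{sec:BNN}, and mixed strategists in section \ref{sec:mixed}. Section \ref{sec:disc} gathers final remarks.

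\medskip
\noindent\textbf{Framework and notations.} A game is a finite symmetric two-player game, identified with its payoff matrix $\bU=(u_{jl})$. It is played in a single population, whose state $\bx$ lies in the simplex $S_N$ with vertices $\be_1,\dots,\be_N$. The excess payoff of strategy $j$, which may be negative, is
\[
k_j(\bx)=(\bU\bx)_j-\bx\cdot\bU\bx ,
\]
and $\bk=(k_1,\dots,k_N)$. Strategy $j$ is \emph{eliminated} along a solution if $x_j(t)\to0$ as $t\to+\infty$. A probability distribution $\mu$ on pairs of pure strategies is a \emph{correlated equilibrium} (Aumann, 1974) if, for every deviation from a strategy $j$ to a strategy $j'$,
\begin{equation}\label{eq:CE}
\sum_l\mu(j,l)(u_{j'l}-u_{jl})\leq0
\quad\text{and}\quad
\sum_l\mu(l,j)(u_{j'l}-u_{jl})\leq0 .
\end{equation}
The point mass at $(4,4)$ is written $\be_4\otimes\be_4$. The index $i$ always belongs to $\{1,2,3\}$, and $i\pm1$ is taken modulo $3$.

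\section{The games and their correlated equilibrium}\label{sec:games}

For $0\leq\eps<1$, let $\beta=(1-\eps)/3$. The games of Viossat (2007) are
\[
\bU_{\eps,\alpha}=\left(\begin{array}{ccc|c}
0&-1&\eps&-\alpha\\
\eps&0&-1&-\alpha\\
-1&\eps&0&-\alpha\\ \hline
\alpha-\beta&\alpha-\beta&\alpha-\beta&0
\end{array}\right),\qquad 0\leq\alpha<\beta .
\]
If $\eps>0$, every game close to $\bU_{\eps,\alpha}$ satisfies, for all $i$,
\begin{equation}\label{eq:cyclic}
u_{4i}<u_{ii}\quad\text{and}\quad(\bU\bx)_{i+1}>(\bU\bx)_i\ \text{ for all }\bx\in[\be_i,\be_{i+1}]
\end{equation}
(it is enough to check the endpoints of the edge). If $\alpha>0$, then in every game close to $\bU_{\eps,\alpha}$,
\begin{equation}\label{eq:dom}
\be_4\text{ strictly dominates }\bn=(1/3,1/3,1/3,0).
\end{equation}
Let $\Gamma$ be the union of the three edges $[\be_i,\be_{i+1}]$. It is the zero set in $S_4$ of
\[
D(\bx)=x_1x_2x_3+x_4 .
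\]
By compactness, every neighborhood of $\Gamma$ contains $\{D\leq\delta\}$ for some $\delta>0$.

Here is the result to be proved. The dynamics, and the games in (iii), are defined in the corresponding sections.

\begin{theorem}[Viossat, 2008a]\label{thm}
Consider a monotonic or weakly sign-preserving dynamics depending continuously on the payoffs, the best-response dynamics, or a generalized Brown-von Neumann-Nash dynamics. There exist $\eps\in\,]0,1[$ and $\alpha\in\,]0,\beta[$ such that, for every game $\bU$ close enough to $\bU_{\eps,\alpha}$:
\begin{enumerate}
\item[(i)] the only correlated equilibrium is $\be_4\otimes\be_4$;
\item[(ii)] strategy $4$ is eliminated from a nonempty open set of initial conditions;
\item[(iii)] for the replicator and best-response dynamics, in every game obtained from $\bU$ by adding mixed strategies, all types that play $4$ with positive probability are eliminated from a nonempty open set of initial conditions.
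\end{enumerate}
\end{theorem}

The theorem follows from the five propositions below. First choose $\eps$ as in proposition \ref{prop:mon} with $\alpha=0$ (for the dynamics of sections \ref{sec:BR} and \ref{sec:BNN}, any $\eps\in\,]0,1[$ will do). Propositions \ref{prop:mon}, \ref{prop:BNN} and \ref{prop:mixed}(b) apply on an open neighborhood of $\bU_{\eps,0}$. Then choose $\alpha\in\,]0,\beta[$ so that $\bU_{\eps,\alpha}$ is in this neighborhood. Propositions \ref{prop:CE}, \ref{prop:BR} and \ref{prop:mixed}(a) apply near $\bU_{\eps,\alpha}$.

We start with (i). Adding up incentive constraints is the usual dual approach to correlated equilibrium (Nau and McCardle, 1990; Myerson, 1997). Here the same weights work for all nearby games.

\begin{proposition}\label{prop:CE}
Let $0<\eps<1$ and $0<\alpha<\beta$. In every game close enough to $\bU_{\eps,\alpha}$, the only correlated equilibrium is $\be_4\otimes\be_4$.
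\end{proposition}

\begin{proof}
In such a game, $(\be_4,\be_4)$ is a strict Nash equilibrium. Conversely, let $\mu$ be a correlated equilibrium. Add up the inequalities (\ref{eq:CE}), with weight $\eps$ for the deviations from $i$ to $4$ and weight $\beta$ for those from $i$ to $i+1$. This gives
\begin{equation}\label{eq:sum}
\sum_{j,l}\mu(j,l)(a_{jl}+a_{lj})\leq0,
\end{equation}
where $a_{il}=\eps(u_{4l}-u_{il})+\beta(u_{i+1,l}-u_{il})$ and $a_{4l}=0$. In $\bU_{\eps,\alpha}$, we have $a_{ii}=a_{i4}=\eps\alpha$ and, since $3\beta=1-\eps$,
\[
a_{i,i+1}+a_{i+1,i}
=\big[\eps(\alpha-\beta+1)+\beta\big]+\big[\eps(\alpha-\beta-\eps)-\beta(1+\eps)\big]=2\eps\alpha .
\]
Thus $a_{jl}+a_{lj}>0$ for all $(j,l)\neq(4,4)$, in this game and hence in all nearby games. As $a_{44}=0$ in every game, (\ref{eq:sum}) forces $\mu(4,4)=1$.
\end{proof}

\section{Monotonic and weakly sign-preserving dynamics}\label{sec:mon}

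This section concerns dynamics $\dot x_j=x_jg_j(\bx)$, where the growth rates $g_j$ are $C^1$ and $\sum_jx_jg_j(\bx)=0$. In particular, the faces of the simplex are invariant and $g_j(\be_j)=0$. The growth rates also depend on the game, and we assume that for each fixed $\bx$ they are continuous in $\bU$. The dynamics is \emph{monotonic} (Samuelson and Zhang, 1992) if
\[
g_j(\bx)>g_l(\bx)\iff(\bU\bx)_j>(\bU\bx)_l ,
\]
and \emph{weakly sign-preserving}, or WSP (Ritzberger and Weibull, 1995), if $k_j(\bx)<0$ implies $g_j(\bx)<0$. The \emph{replicator dynamics}, $g_j=k_j$, has both properties.

\begin{proposition}\label{prop:mon}
Fix a monotonic or WSP dynamics and $\alpha\in[0,1/3[$. For every small enough $\eps>0$ and every game close enough to $\bU_{\eps,\alpha}$, the set $\Gamma$ is asymptotically stable. More precisely, there are positive constants $\delta$, $A$, $T$ such that, if $D(\bx(0))\leq\delta$, then
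\[
D(\bx(t))\leq Ae^{-t/T}D(\bx(0))\quad\text{for all }t\geq0 .
\]
\end{proposition}

The idea is that $D$ decreases near the vertices of $\Gamma$, where solutions spend most of their time. Averaging a growth rate along boundary orbits is the method of average Lyapunov functions (Hofbauer, 1981; Hutson, 1984), and the signs at $\eps=0$ are found as in (Viossat, 2008a, lemma 3.2).

\begin{proof}
Let $r=\max(g_1+g_2+g_3,\,g_4)$. Along every solution,
\begin{equation}\label{eq:Ddot}
\dot D=(g_1+g_2+g_3)\,x_1x_2x_3+g_4\,x_4\leq rD .
\end{equation}

\emph{At the vertices.} In the game $\bU_{0,\alpha}$, at $\be_i$, strategies $i-1$ and $4$ earn less than strategy $i$, which earns the average payoff. Hence $g_{i-1}(\be_i)<0$ and $g_4(\be_i)<0$. Moreover $g_{i+1}(\be_i)\leq0$. For a monotonic dynamics, this is because $i+1$ and $i$ earn the same payoff at $\be_i$. For a WSP dynamics, it follows by continuity from the edge $]\be_{i-1},\be_i[$, on which $k_{i+1}=-x_{i-1}+x_{i-1}x_i<0$. Therefore $r(\be_i)<0$ for all $i$, in $\bU_{0,\alpha}$ and hence in all nearby games. So for small $\eps>0$, every game close to $\bU_{\eps,\alpha}$ satisfies both these inequalities and (\ref{eq:cyclic}). Fix such a game, and $c>0$ with $r(\be_i)<-c$ for all $i$. Let $M=\max_{S_4}|r|$.

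\emph{On $\Gamma$.} On $]\be_i,\be_{i+1}[$, strategy $i$ earns less than $i+1$, and $x_ig_i+x_{i+1}g_{i+1}=0$. Thus $\dot x_i<0$ there, for both kinds of dynamics. The set $K=\{\bx\in\Gamma:r(\bx)\geq-c\}$ is compact and contains no vertex, so there is $m>0$ such that $\dot x_i\leq-m$ on $K\cap[\be_i,\be_{i+1}]$ for all $i$. A solution starting in $\Gamma$ stays on one edge, and therefore spends a time at most $1/m$ in $K$. Consequently, for a large enough $T$ and all $\bx(0)\in\Gamma$,
\[
\int_0^Tr(\bx(t))\,dt\leq-cT+\frac{c+M}{m}<-1 .
\]

\emph{Near $\Gamma$.} This integral is continuous in $\bx(0)$, so it is less than $-1$ on some set $\{D\leq\delta\}$. For $\bx(0)$ in this set, (\ref{eq:Ddot}) gives $D(\bx(T))\leq e^{-1}D(\bx(0))$, and we may iterate. Between two multiples of $T$, $D$ grows by a factor at most $e^{MT}$. The result follows, with $A=e^{MT+1}$.
\end{proof}

\section{The best-response dynamics}\label{sec:BR}

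Let $BR(\bx)$ be the set of mixed best responses to $\bx$. A solution of the best-response dynamics (Gilboa and Matsui, 1991) is an absolutely continuous path in the simplex such that $\dot\bx\in BR(\bx)-\bx$ for almost all $t\geq0$. As $BR$ is upper semicontinuous with nonempty compact convex values, at least one solution starts from each point (Aubin and Cellina, 1984). Following Gaunersdorfer and Hofbauer (1995), let
\[
V(\bx)=\max_{1\leq i\leq3}(\bU\bx)_i-\sum_{j=1}^4u_{jj}x_j .
\]
The \emph{Shapley triangle} is the set $\{\bx\in S_4:x_4=V(\bx)=0\}$.

\begin{proposition}\label{prop:BR}
Assume (\ref{eq:cyclic}) and (\ref{eq:dom}). If strategy $4$ is not a best response to $\bx(0)$, then the solution starting at $\bx(0)$ is unique, and it satisfies $x_4(t)=e^{-t}x_4(0)$ and $V(\bx(t))=e^{-t}V(\bx(0))$. In particular, it converges to the Shapley triangle.
\end{proposition}

These initial conditions form an open set, which contains $\be_1$. In the $3\times3$ game, $V$ can be used to keep solutions away from triple ties (see Viossat, 2014, section 2.1). Comparing $V$ with the payoff of strategy $4$ does this here, and keeps strategy $4$ out at the same time.

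\begin{proof}
Adding a constant to a column of $\bU$ changes neither the assumptions, nor $BR$, nor $V$. So assume that the diagonal is zero. Then $h(\bx)=V(\bx)-(\bU\bx)_4$ is positive exactly when $4$ is not a best response. Take any solution, let $[0,\tau[$ be the largest interval on which $h>0$, and let $t_0<\tau$.

By (\ref{eq:dom}), strategies $1$, $2$, $3$ are not all best responses at $t_0$. If $i$ is the only one, then $\dot\bx=\be_i-\bx$ near $t_0$. Otherwise there are two, say $i$ and $i+1$. Then at almost all times near $t_0$, $\dot\bx=\bb-\bx$ for some $\bb\in[\be_i,\be_{i+1}]$, and $d=(\bU\bx)_{i+1}-(\bU\bx)_i$ satisfies
\[
\dot d=\big[(\bU\bb)_{i+1}-(\bU\bb)_i\big]-d .
\]
By (\ref{eq:cyclic}), the bracket is bounded below by a positive constant. Since $d(t_0)=0$, $d$ is strictly increasing near $t_0$. So the tie is isolated, and $\dot\bx=\be_{i+1}-\bx$ just after $t_0$.

Thus, at almost every time in $[0,\tau[$, there is a single best response $i$, and
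\[
\dot x_4=-x_4,\qquad \dot V=u_{ii}-V=-V,\qquad \dot h=u_{ii}-u_{4i}-h\geq-h .
\]
These three functions of time are Lipschitz, so we may integrate. In particular $h(\bx(t))\geq e^{-t}h(\bx(0))$ on $[0,\tau[$. Hence $\tau=+\infty$, and the two formulas hold for all $t$. Finally, in both cases above, $\bx(t_0)$ determines the motion just after $t_0$, so two solutions starting at $\bx(0)$ can never separate.
\end{proof}

\section{The Brown-von Neumann-Nash dynamics}\label{sec:BNN}

Let $f:\R\to\R$ be continuous, zero on $]-\infty,0]$ and positive on $]0,+\infty[$. The associated \emph{generalized Brown-von Neumann-Nash dynamics} (Hofbauer, 2000) is
\[
\dot x_j=f(k_j)-\sigma x_j,\qquad\text{where }\sigma=\sum_lf(k_l).
\]
The usual dynamics corresponds to $f(u)=\max(u,0)$.

Fix $\eps\in\,]0,1[$, and write $\bU_0=\bU_{\eps,0}$ and $E=[\bn,\be_4]=\{\bx\in S_4:x_1=x_2=x_3\}$. Expanding both sides shows that, for all $\bx\in\R^4$,
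\begin{equation}\label{eq:Q}
\bx\cdot\bU_0\bx=Q(\bx)+(\bU_0\bx)_4\sum_{j=1}^4x_j,
\quad\text{where }Q(\bx)=\frac\beta2\sum_{i=1}^3(x_i-x_{i+1})^2 .
\end{equation}
The last row of $\bU_0$ is the mean of the other three. So in this game, $k_1+k_2+k_3=3k_4=-3Q$ on $S_4$. It follows that $\bk=0$ on $E$, where $k_1=k_2=k_3$, and that
\begin{equation}\label{eq:neg}
k_1+k_2+k_3<0\quad\text{and}\quad k_4<0\qquad\text{on }S_4\setminus E .
\end{equation}

\begin{proposition}\label{prop:BNN}
Let $C\subset S_4$ be closed and disjoint from $E$. In every game close enough to $\bU_0$, strategy $4$ is eliminated along every solution starting in $C$.
\end{proposition}

Any such $C$ with nonempty interior gives (ii). As in (Viossat, 2008a), we use Hofbauer's (2000) Lyapunov function to keep solutions away from $E$.

\begin{proof}
We first work in $\bU_0$. Let $W(\bx)=\sum_j\int_0^{k_j(\bx)}f(u)\,du$. This function is $C^1$ and vanishes on $E$.

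Let $\bx\notin E$. By (\ref{eq:neg}), any mixed strategy supported in $\{j:k_j(\bx)\geq0\}$ belongs to $\Gamma$. If no $k_j(\bx)$ were positive, this would apply to $\bx$ itself, because $\bx\cdot\bk(\bx)=0$. Then $\bx$ would lie in some $[\be_i,\be_{i+1}[$, where $k_{i+1}>0$ by (\ref{eq:cyclic}), a contradiction. Hence $W(\bx)>0$, $\sigma>0$, and $\dot\bx=\sigma(\bq-\bx)$, where $\bq=(f(k_j)/\sigma)_j$ belongs to $\Gamma$. By the chain rule and (\ref{eq:Q}),
\[
\dot W=\sigma\,\bq\cdot\dot\bk
=\sigma\big[(\bq-\bx)\cdot\bU_0\dot\bx-\dot\bx\cdot\bU_0\bx\big]
=\sigma^2\big[Q(\bq-\bx)-\bq\cdot\bk(\bx)\big].
\]
View the last bracket as a continuous function of $(\bx,\bq)\in S_4\times\Gamma$. On $E\times\Gamma$, it equals $Q(\bq)>0$. Since $E=\{W=0\}$, compactness yields $\delta>0$ such that the bracket is positive on $\{W\leq\delta\}\times\Gamma$, and such that $W>\delta$ on $C$. Thus
\[
\nabla W\cdot\dot\bx>0\ \text{ on }\{W=\delta\},\qquad k_4<0<\sigma\ \text{ on }\{W\geq\delta\}.
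\]

Now let the game vary, keeping the function $W$ fixed. These strict inequalities on compact sets persist near $\bU_0$. By the first one, a solution starting in $C$ stays in $\{W\geq\delta\}$. On this set $\dot x_4=-\sigma x_4$, with $\sigma$ bounded away from zero.
\end{proof}

\section{Adding mixed strategies as new pure strategies}\label{sec:mixed}

Let $\bU$ be a $4\times4$ game and let $\bp^1,\dots,\bp^N\in S_4$, with $\bp^j=\be_j$ for $j\leq4$. The game \emph{obtained from $\bU$ by adding mixed strategies} has $N$ pure strategies, called \emph{types}, and type $l$ earns $\bp^l\cdot\bU\bp^m$ against type $m$. A state $\by\in S_N$ induces the mean strategy $\bx=\sum_ly_l\bp^l\in S_4$, and type $l$ then earns $\bp^l\cdot\bU\bx$.

A correlated equilibrium of this game induces one of $\bU$. Indeed, a player advised to be of type $l$ gains nothing by moving the weight $p^l_j$ from $j$ to $j'$, and summing over $l$ gives (\ref{eq:CE}). So under (i), only types with $\bp^l=\be_4$ are used in correlated equilibrium.

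\begin{proposition}\label{prop:mixed}
Consider either
\begin{enumerate}
\item[(a)] the best-response dynamics and a game $\bU$ satisfying (\ref{eq:cyclic}) and (\ref{eq:dom}), or
\item[(b)] the replicator dynamics and a game $\bU$ close enough to $\bU_{\eps,0}$, with $0<\eps<1$.
\end{enumerate}
In every game obtained from $\bU$ by adding mixed strategies, there is a nonempty open set of initial conditions from which all types $l$ with $p^l_4>0$ are eliminated.
\end{proposition}

Since $x_4=\sum_ly_lp^l_4$, it is enough to show that $x_4\to0$.

\subsection{Proof for the best-response dynamics}

We argue as Viossat (2008a). All pure strategies of $\bU$ are available as types, so a best response to $\by$ induces a best response to $\bx$. Hence $\bx(\cdot)$ solves the best-response dynamics of $\bU$. Proposition \ref{prop:BR} applies whenever $4$ is not a best response to $\bx(0)$, which holds for a nonempty open set of states $\by(0)$. \qed

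\subsection{Proof for the replicator dynamics}

The inequalities (\ref{eq:neg}) hold on the compact set $\Gamma$, and they still hold there in every game $\bU$ close to $\bU_{\eps,0}$. For such a game, there are $c,\eta>0$ such that
\begin{equation}\label{eq:eta}
D(\bx)\leq\eta\ \Longrightarrow\ \max(k_1+k_2+k_3,\,k_4)(\bx)\leq-c .
\end{equation}
Write $D(\by)=y_1y_2y_3+y_4$, and let $\theta$ be the smallest of the positive numbers $p^l_j$. Let $\Omega$ be the set of interior states $\by$ such that
\[
y_l<\prod_{j=1}^4y_j^{\,p^l_j}\ \text{ for all }l\geq5,
\qquad\text{and}\qquad 2N^3D(\by)^\theta<\eta .
\]
This set is open. It is nonempty: take an interior point of $S_4$ close to $\Gamma$, then add small enough amounts of the new types.

Let $\by(0)\in\Omega$. The dynamics reads $\dot y_l/y_l=\bp^l\cdot\bk(\bx)$, so the ratios $y_l/\prod_jy_j^{\,p^l_j}$ are constant.\footnote{These constants of motion are classical (see Akin, 1982), and also appear in the appendix of (Viossat, 2008a).} The first condition defining $\Omega$ therefore holds forever. It implies that $y_l\leq y_j^\theta$ whenever $p^l_j>0$, and this is also true for $l=j\leq4$. Summing over types, we get at all times
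\begin{equation}\label{eq:compare}
x_j\leq Ny_j^\theta\ \text{ for }1\leq j\leq4,\qquad\text{hence}\qquad D(\bx)\leq2N^3D(\by)^\theta .
\end{equation}
As long as $2N^3D(\by)^\theta<\eta$, we may thus apply (\ref{eq:eta}), which gives
\[
\frac{d}{dt}D(\by)=(k_1+k_2+k_3)(\bx)\,y_1y_2y_3+k_4(\bx)\,y_4\leq-c\,D(\by).
\]
So the second condition also holds forever, and $D(\by)\to0$. By (\ref{eq:compare}), $D(\bx)\to0$, and in particular $x_4\to0$. \qed

\section{Discussion}\label{sec:disc}

The five propositions above contain propositions 2.1, 3.1, 4.1, 5.1, 5.3 and 6.1 of Viossat (2008a), so no generality has been lost. Since $\eps$ is always chosen before $\alpha$, and each only needs to be small, a single open set of games serves any finite list of the dynamics considered.

The proof still treats three families of dynamics with three functions, $D$, $h$ and $W$, and we do not know of one function that would do for all of them. It also shares the main limitation of the original example: $(\be_4,\be_4)$ is a strict equilibrium and attracts nearby solutions. It therefore says nothing on whether all strategies used in correlated equilibrium can be eliminated from almost all initial conditions, a question raised in (Viossat, 2008a, 2014).

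\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Akin, E. (1982). Exponential families and game dynamics. \emph{Canad. J. Math.} 34, 374--405.

Aubin, J.-P. and A. Cellina (1984). \emph{Differential Inclusions}. Springer.

Aumann, R. (1974). Subjectivity and correlation in randomized strategies. \emph{J. Math. Econ.} 1, 67--96.

Gaunersdorfer, A. and J. Hofbauer (1995). Fictitious play, Shapley polygons, and the replicator equation. \emph{Games Econ. Behav.} 11, 279--303.

Gilboa, I. and A. Matsui (1991). Social stability and equilibrium. \emph{Econometrica} 59, 859--867.

Hart, S. (2005). Adaptive heuristics. \emph{Econometrica} 73, 1401--1430.

Hofbauer, J. (1981). A general cooperation theorem for hypercycles. \emph{Monatsh. Math.} 91, 233--240.

Hofbauer, J. (1994). Heteroclinic cycles in ecological differential equations. \emph{Tatra Mt. Math. Publ.} 4, 105--116.

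Hofbauer, J. (2000). From Nash and Brown to Maynard Smith: equilibria, dynamics and ESS. \emph{Selection} 1, 81--88.

Hutson, V. (1984). A theorem on average Liapunov functions. \emph{Monatsh. Math.} 98, 267--275.

Myerson, R. (1997). Dual reduction and elementary games. \emph{Games Econ. Behav.} 21, 183--202.

Nau, R. and K. McCardle (1990). Coherent behavior in noncooperative games. \emph{J. Econ. Theory} 50, 424--444.

Ritzberger, K. and J. Weibull (1995). Evolutionary selection in normal-form games. \emph{Econometrica} 63, 1371--1399.

Samuelson, L. and J. Zhang (1992). Evolutionary stability in asymmetric games. \emph{J. Econ. Theory} 57, 363--391.

Viossat, Y. (2006). Evolutionary dynamics may eliminate all strategies used in correlated equilibrium. SSE/EFI Working Paper 629, Stockholm School of Economics.

Viossat, Y. (2007). The replicator dynamics does not lead to correlated equilibria. \emph{Games Econ. Behav.} 59, 397--407.

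Viossat, Y. (2008a). Evolutionary dynamics may eliminate all strategies used in correlated equilibrium. \emph{Math. Soc. Sci.} 56, 27--43. arXiv:0902.1964.

Viossat, Y. (2008b). Is having a unique equilibrium robust? \emph{J. Math. Econ.} 44, 1152--1160. arXiv:0902.2771.

Viossat, Y. (2014). Game dynamics and Nash equilibria. \emph{J. Dyn. Games} 1, 537--553. arXiv:1211.5329.

\endgroup
\end{document}
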